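\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}

\title{\LARGE \bf Universal Inputs for Data-based Control of\\ Feedback Linearizable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known extension of Willems' fundamental lemma to discrete-time feedback linearizable systems assumes that a sequence of basis functions is persistently exciting. This condition involves the outputs, and for many basis functions no experiment satisfies it. We remove it. For arbitrary analytic basis functions, almost every sufficiently long input is universal: a single experiment represents all trajectories of length $L$, simultaneously for every system in the class and every initial state. The required length exceeds the dimension bound by an explicit amount that is bounded independently of $L$. It is asymptotically sharp for long horizons and, at $L=1$, for many basis functions. For a fixed system, the dimension bound itself is attained from every initial state once $L$ is at least the largest relative degree minus one. Finally, we show that the data-based simulation error is linear in the noise and approximation error.
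\end{abstract}

\section{Introduction}
Direct data-based control replaces a parametric model by measured trajectories. For controllable linear time-invariant (LTI) systems it rests on the fundamental lemma \cite{Willems05}, by which the windows of one trajectory span all trajectories of length $L$ if the input is persistently exciting (PE) of order $L+n$. This hypothesis concerns the input alone. Such an input is therefore \emph{universal}, meaning that it works for every system and every initial state. Universal inputs for LTI systems were characterized in \cite{Shakouri25,Shakouri26}, and the shortest experiments for a single LTI system were found in \cite{vanWaarde22,Camlibel24}.

Alsalti, Lopez, Berberich, Allg\"ower and M\"uller \cite{Alsalti23} extended the lemma to multi-input multi-output feedback linearizable systems whose nonlinearity is spanned by $r$ known basis functions. Their hypothesis is that the basis functions evaluated along the data are PE, and they point out that it can only be checked after the experiment. Related rank conditions are assumed in \cite{Markovsky23,Shang24,DePersis23}. The closest work on enforcing them is \cite{Alsalti23b}. For flat systems it uses $r$ separate experiments started at the origin, proposes explicit inputs for one family of monomials in the single-input case, and reports the success of random inputs as an observation from simulations. For identification, \cite{Musavi24} shows that random inputs excite analytic basis functions with high probability, for a fixed system with process noise acting on all states. Generic inputs that distinguish all states or parameters go back to Sontag \cite{Sontag79}, who also showed that $2p+1$ separate generic experiments suffice for $p$ parameters \cite{Sontag02}; see \cite{Boulle26} for recent work on identifying analytic systems from one experiment. To our knowledge, neither a universal single experiment of explicit length nor a shortest experiment was known for the representation of \cite{Alsalti23}.

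In this paper, we provide both. Let $m$ be the number of inputs, $n$ the order, $d$ the largest relative degree, and $\rho_L\le n+rL$ the dimension of the space that the data must span. Counting columns shows that at least $\rho_L+L-1$ samples are necessary. For analytic basis functions, we prove that \textbf{(i)} almost every input with
\[
N\ \ge\ \rho_L+L-1+(d+1)(mr+n)+dr
\]
samples works for all systems and initial states at once, \textbf{(ii)} for a given system and initial state, almost every input with $\rho_L+\max\{L,d-1\}-1$ samples works, and \textbf{(iii)} at $L=1$, a refinement of (i) has the optimal leading term as $r\to\infty$. By comparison, the hypothesis of \cite{Alsalti23} needs $N\ge(r+1)(L+n)-1$, and we show that it can never hold if a state coordinate is among the basis functions. Analyticity of the basis functions is an additional assumption relative to \cite{Alsalti23}, and (i) is false without it.

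Section~\ref{sec:prel} recalls the setting. Section~\ref{sec:main} contains the three results above, and Section~\ref{sec:sim} treats simulation from inexact data. Section~\ref{sec:ex} works out an example, and Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
We write $\Z_{[a,b]}$ for the integers from $a$ to $b$, and $\mathbf z_{[a,b]}$ for the stacked vector of $\mathbf z_a,\dots,\mathbf z_b$. The $i$-th entry of $\mathbf z_k$ is $z_{i,k}$. The Hankel matrix $H_L(\mathbf z)$ has columns $\mathbf z_{[0,L-1]},\mathbf z_{[1,L]},\dots$, and $\mathbf z$ is PE of order $L$ if $H_L(\mathbf z)$ has full row rank. Analytic means real analytic, and ``almost every'' refers to Lebesgue measure. Recall that the zeros of a nonzero analytic function on $\R^q$ form a null set. For a space $W$ of functions, $W|_X$ is the space of their restrictions to $X$.

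\subsection{Discrete-time feedback linearizable systems}
As in \cite{Alsalti23}, we consider analytic systems with $m$ inputs and $m$ outputs whose relative degrees $d_1,\dots,d_m$ sum to the order $n$, and which have the global normal form \cite{Monaco87}
\begin{equation}\label{sys}
\Xi_{k+1}=\mathcal A\Xi_k+\mathcal B\bv_k,\qquad \bv_k=\Phi(\bu_k,\Xi_k).
\end{equation}
Here $\Xi_k\in\R^n$ stacks the vectors $y_{i,[k,k+d_i-1]}$, and $(\mathcal A,\mathcal B)$ is in block-Brunovsky form, so that $y_{i,k+d_i}=v_{i,k}$. We put $d=\max_i d_i$. A vector $\Psi:\R^m\times\R^n\to\R^r$ of locally Lipschitz basis functions is given.

\begin{definition}
A matrix $\G\in\R^{m\times r}$ is \emph{admissible} if $(\bu,\Xi)\mapsto(\G\Psi(\bu,\Xi),\Xi)$ is an analytic bijection of $\R^{m+n}$ with analytic inverse.
\end{definition}

Admissibility expresses the invertibility of the linearizing feedback. Except in Section~\ref{sec:sim}, we work in the nominal setting of \cite{Alsalti23}.

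\begin{assumption}\label{as:exact}
The data are noiseless, and $\Phi=\G\Psi$ for an unknown admissible $\G$.
\end{assumption}

An experiment of length $N$ yields $\bu_{[0,N-1]}$ and $\Xi_{[0,N]}$. Let $\hat\Psi(\bu,\Xi)$ denote the sequence $\{\Psi(\bu_k,\Xi_k)\}_k$, or its stacked vector, and set
\[
\cH_L=\begin{bmatrix}H_L(\hat\Psi(\bu,\Xi))\\ H_{L+1}(\Xi)\end{bmatrix}.
\]
This matrix has $T=N-L+1$ columns $c_0,\dots,c_{T-1}$.

\begin{definition}
The data are \emph{informative} if the following holds: sequences $\bar\bu_{[0,L-1]}$ and $\bar y_{i,[0,L+d_i-1]}$, $i\in\Z_{[1,m]}$, form a trajectory of \eqref{sys} if and only if
\begin{equation}\label{rep}
\cH_L\alpha=\begin{bmatrix}\hat\Psi(\bar\bu,\bar\Xi)\\ \bar\Xi\end{bmatrix}
\end{equation}
for some $\alpha\in\R^T$. An input is \emph{universal} if it yields informative data for every admissible $\G$ and every $\Xi_0$.
\end{definition}

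The result that we improve reads as follows.

\begin{theorem}[{\cite[Thm.~2]{Alsalti23}}]\label{thm:old}
Under Assumption~\ref{as:exact}, the data are informative if $\hat\Psi(\bu,\Xi)$ is PE of order $L+n$.
\end{theorem}

\section{The Fundamental Lemma Without Persistency of Excitation}\label{sec:main}
Assumption~\ref{as:exact} is in force throughout this section. Extend $v_{i,k}=y_{i,k+d_i}$ to $-d_i\le k<0$. A trajectory of length $L$ is then determined by its \emph{window}
\[
w=(\bv_{-d},\dots,\bv_{L-1})\in\R^{m(L+d)},
\]
and every window occurs. We call the time index within a window the \emph{position}. The entries $v_{i,k}$ with $k<-d_i$ are padding on which nothing depends.

Let $F(w)$ be the right-hand side of \eqref{rep}, so that $c_t=F(w_t)$ with $w_t=\bv_{[t-d,t+L-1]}$. Let $\cS_L$ be the span of all vectors $F(w)$, and let $\cF_L$ be the space of functions of $w$ spanned by the entries of $F$. These spaces are dual to each other, and we denote their dimension by $\rho_L=\rho_L(\G)$. With $\sigma$ the forward shift of positions, the following properties are immediate.
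\begin{itemize}
\item[(P1)] For fixed $\Xi_0$, each map $\bu_{[0,k]}\mapsto\bv_{[0,k]}$ is a homeomorphism. In particular, by changing the inputs from time $j$ on one can assign $\bv_j,\bv_{j+1},\dots$ arbitrarily.
\item[(P2)] Each entry of $F$ depends on at most $d+1$ consecutive positions, and $\cF_L=\sum_{l=0}^{L-1}\sigma^l\cF_1$.
\item[(P3)] $\cF_L$ contains $v_{i,k}$ for all $i$ and $k\in\Z_{[-d_i,L-1]}$.
\end{itemize}

Part (i) of the next lemma is the counterpart of the rank condition in \cite{Markovsky23b}. Part (ii) shows that Theorem~\ref{thm:old} is vacuous in common situations, for instance if $\Psi$ contains all monomials up to some degree.

\begin{lemma}\label{lem:rank}
\textup{(i)} We have $\rho_L\le n+rL$, and the data are informative if and only if $\rank\cH_L=\rho_L$.

\textup{(ii)} If the span of the basis functions contains a coordinate of $\Xi$, then $\hat\Psi(\bu,\Xi)$ is never PE of order $L+n$.
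\end{lemma}
\begin{proof}
(i) Every vector $(\psi_0,\dots,\psi_{L-1},\zeta_0,\dots,\zeta_L)\in\cS_L$ satisfies the linear relations
\begin{equation}\label{lin}
\zeta_{k+1}=\mathcal A\zeta_k+\mathcal B\G\psi_k,\qquad k\in\Z_{[0,L-1]},
\end{equation}
because every $F(w)$ does. It is thus determined by $\zeta_0$ and the $\psi_k$, which gives $\rho_L\le n+rL$. The columns of $\cH_L$ lie in $\cS_L$, so by \eqref{lin} any sequences that satisfy \eqref{rep} form a trajectory. Conversely, all trajectories satisfy \eqref{rep} if and only if the columns span $\cS_L$.

(ii) Suppose that $a^\top\Psi(\bu_k,\Xi_k)=y_{i,k+l}$ with $0\le l<d_i$, and let $g_i^\top$ be the $i$-th row of $\G$. Then $a^\top\hat\Psi_{k+d_i-l}=g_i^\top\hat\Psi_k$. Since $1\le d_i-l<L+n$, this is a nontrivial relation among the rows of $H_{L+n}(\hat\Psi)$.
\end{proof}

In particular, informative data require $N\ge\rho_L+L-1$. We call this the \emph{dimension bound}. To approach it, we assume the following.

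\begin{assumption}\label{as:an}
The basis functions are analytic.
\end{assumption}

Two lemmas are needed. The first deals with overlapping windows. Its part (i) is a form of the classical Casoratian criterion, and its proof uses leading monomials, as is done for Wronskians in \cite{Bostan10}.

\begin{lemma}\label{lem:cas}
Let $f_0,\dots,f_{\tau-1}$ be a basis of a space $W$ of analytic functions of the window, and let
\[
D=\det\big[f_i(\bv_{[t-d,t+L-1]})\big]_{i,t=0}^{\tau-1}.
\]
\textup{(i)} The function $D$ is not identically zero.

\textup{(ii)} Let $a\in\R^m$, and let $X_j$ be the set of windows that equal $a$ at all positions before $j$. If
\begin{equation}\label{hall}
\dim W|_{X_j}\ge\min\{L-j,\tau\}\quad\text{for all } j\in\Z_{[1-d,L-1]},
\end{equation}
then $D$ is not identically zero on the set where $\bv_k=a$ for all $k<L-1$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cas}.
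\end{proof}

The second lemma says that $p$ unknown parameters can spoil a generic input at no more than $p$ time instants. It is a causal version of the dimension count in \cite{Sontag02}. Let $\mathscr C$ be a countable set of analytic maps $\R^p\times\R^{mN}\to\R^q$. Fix $(\theta,\bu)\in\R^p\times\R^{mN}$. For a matrix $M$ with columns in $\mathscr C$, define
\[
\rk_j(M)=\max\{\rank M(\theta,\bu'):\ \bu'_{[0,j-1]}=\bu_{[0,j-1]}\},
\]
the largest rank that is still achievable at time $j\in\Z_{[0,N]}$. We call $j$ \emph{critical} for $(\theta,\bu)$ if $\rk_{j+1}(M)<\rk_j(M)$ for at least one such $M$.

\begin{lemma}\label{lem:crit}
For almost every $\bu$, every $\theta\in\R^p$ has at most $p$ critical times. If the maps in $\mathscr C$ are polynomials with rational coefficients, this holds for every $\bu$ whose entries are algebraically independent over $\mathbb Q$.
\end{lemma}
\begin{proof}
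See Appendix~\ref{app:crit}.
\end{proof}

\subsection{Universal inputs}
We now state the main result.

\begin{theorem}\label{thm:univ}
Suppose Assumption~\ref{as:an} holds, let $p=mr+n$, and define
\[
\Delta_L=(d+1)p+d+\min\{(L-1)p,\ d(r-1)\}.
\]
There is a null set $\mathcal Z\subset\R^{mN}$, depending only on $\Psi$, the $d_i$, $L$ and $N$, such that every input outside $\mathcal Z$ yields informative data for every initial state and every admissible $\G$ with
\begin{equation}\label{len}
N\ge\rho_L(\G)+L-1+\Delta_L .
\end{equation}
In particular, almost every input of length $N\ge(r+1)L+n-1+\Delta_L$ is universal.
\end{theorem}
\begin{proof}
For every $\theta=(\G,\Xi_0)\in\R^p$, admissible or not, recursion \eqref{sys} with $\Phi=\G\Psi$ defines the columns $c_t(\theta,\bu)$, and these are analytic. Let $\mathscr C$ consist of the $c_t$, of the maps obtained from them by freezing all inputs from some time on at rational values, and of the differences of any two of these. Let $\mathcal Z$ be the null set of Lemma~\ref{lem:crit}. Fix $\bu\notin\mathcal Z$ and $\theta$ with $\G$ admissible and satisfying \eqref{len}. There are at most $p$ critical times, and we use them through the following rule.
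\begin{itemize}
\item[(R)] Suppose that $\rank M$ does not depend on the inputs after time $l$, and that $\Z_{[j,l]}$ contains no critical time. If some change of $\bu_{[j,l]}$ gives $M$ rank $\kappa$, then its actual rank is at least $\kappa$.
\end{itemize}
Indeed, $\kappa\le\rk_j(M)=\rk_{l+1}(M)=\rank M(\theta,\bu)$.

Write $\rho=\rho_L$, and suppose that $\rank\cH_L<\rho$. We derive two bounds on $T$ which together contradict \eqref{len}.

\emph{Step 1: $T<\rho+(L+d)p+d$.} Call the column $c_t$ \emph{clean} if $t\ge d$ and $\Z_{[t-d,t+L-1]}$ contains no critical time. At most $d+(L+d)p$ columns are not clean.

Consider a maximal run $c_t,\dots,c_{t+\ell-1}$ of clean columns, and let $\kappa<\rho$ be the rank of the earlier clean columns. If there are any, then $t-d-1$ is critical, so they depend only on inputs before that time. The functions in $\cF_L$ that vanish on their windows form a space of dimension $\rho-\kappa$. Apply Lemma~\ref{lem:cas}(i) to a subspace of dimension $\tau=\min\{\ell,\rho-\kappa\}$. By (P1), some change of $\bu_{[t-d,t+\tau+L-2]}$ gives rank $\kappa+\tau$ to the earlier clean columns together with $c_t,\dots,c_{t+\tau-1}$. By (R), this is also their actual rank. Since $\rank\cH_L<\rho$, we have $\tau=\ell$. By induction over the runs, the clean columns are linearly independent, so there are fewer than $\rho$ of them.

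\emph{Step 2: a filtration of $\cS_L$.} For $J\in\Z_{[-d,L]}$, let $\cD_J$ be the span of the differences $F(w)-F(w')$, where $w$ and $w'$ agree at all positions before $J$. These spaces decrease with $J$, with $\cD_L=\{0\}$ and $\cD_{-d}+\spn\{c_0\}=\cS_L$. For $J<L$ they have the following properties.

(a) Modulo $\cD_{J+1}$, the vector $F(w)$ depends only on the positions up to $J$. This holds by definition.

(b) If $w$ and $w'$ agree before position $J$, then modulo $\cD_{J+1}$ the difference $F(w)-F(w')$ depends only on the positions $J-d,\dots,J$ of the two windows. To see this, use (a) to set all positions after $J$ to zero. The entries of $F$ that do not involve position $J$ cancel, and by (P2) the others involve no position before $J-d$.

(c) $\dim\cD_{J+1}\ge L-1-J$. This follows from (P3), applied to an output with $d_i=d$.

(d) $s:=\dim\cD_J-\dim\cD_{J+1}\le r$. By duality, $\cF_L$ contains $s$ functions that do not depend on the positions after $J$, and all of whose nontrivial linear combinations depend on position $J$. Their shifts by $0,\dots,K-1$ lie in $\cF_{L+K-1}$. They are linearly independent, as one sees from the largest shift that occurs in a combination. Hence $sK\le n+r(L+K-1)$ for all $K$, which gives $s\le r$.

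(e) $\cD_{J+1}$ is spanned by finitely many elements of $\mathscr C$ that do not depend on $\bu$. By (P1) and continuity, one can take differences of $c_d$ at two rational inputs that agree up to time $d+J$. We collect these elements in a matrix $M_0$.

\emph{Step 3: $T<\rho+(d+1)p+dr$.} Let $J$ be the largest index with $\cD_J+\operatorname{im}\cH_L=\cS_L$. Then $J<L$. Define
\[
\cU_t=\cD_{J+1}+\spn\{c_l:0\le l<t\},\qquad \cQ_t=\cU_t\cap\cD_J .
\]
By maximality of $J$, we have $\cU_T\ne\cS_L$ and $\cD_J\not\subset\cU_T$. So there are windows $w,w'$ that agree before position $J$ and satisfy $F(w)-F(w')\notin\cU_T$. By (a), $\cU_t$ depends only on the inputs before time $t+J$.

Let $t\in\Z_{[0,T-1]}$ and $j=t+J$. We claim that $c_t\notin\cU_t$ whenever
\begin{equation}\label{good}
j\ge d,\quad \Z_{[j-d,j]}\text{ has no critical time},\quad \cQ_{t-d}=\cQ_t .
\end{equation}
For $\beta,\beta'\in\mathbb Q^m$, let $e\in\mathscr C$ be the difference of the two versions of $c_t$ in which $\bu_j$ is frozen at $\beta$ or at $\beta'$, and all later inputs at zero. Then $e\in\cD_J$, and $e$ depends only on the inputs before time $j$. By (P1), a change of $\bu_{[j-d,j-1]}$ makes the positions $J-d,\dots,J-1$ of $w_t$ equal to those of $w$. By (b) and continuity, we can then choose $\beta,\beta'$ such that $e$ lies outside the fixed subspace $\cU_T$, and hence outside $\cU_{t-d}$. This change does not affect $\cU_{t-d}$. Rule (R), applied to $[M_0\ c_0\cdots c_{t-d-1}\ e]$ on $\Z_{[j-d,j-1]}$, therefore shows that $e\notin\cU_{t-d}$ for the actual input.

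Since $e\in\cD_J$ and $\cQ_{t-d}=\cQ_t$, it follows that $e\notin\cU_t$. So one of the two versions of $c_t$ is outside $\cU_t$. By (a), the rank of $[M_0\ c_0\cdots c_t]$ does not depend on the inputs after time $j$. Rule (R), applied to this matrix on $\Z_{[j,j]}$, gives $c_t\notin\cU_t$ and proves the claim.

It remains to count. Each $t$ that satisfies \eqref{good} raises the dimension of $\cU_t$. By (c), there are at most $\rho-1-(L-1-J)$ such $t$. The first condition in \eqref{good} fails for at most $\max\{d-J,0\}\le d+(L-1-J)$ values of $t$, and the second for at most $(d+1)p$ values. The increasing chain $\cQ_t$ starts at $\cD_{J+1}$ and stays strictly inside $\cD_J$. By (d), it grows at most $r-1$ times, so the third condition fails for at most $d(r-1)$ values. Adding these numbers gives $T\le\rho-1+(d+1)p+dr$.

Steps 1 and 3 give $T<\rho+\Delta_L$, contrary to \eqref{len}. Lemma~\ref{lem:rank}(i) completes the proof.
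\end{proof}

Theorem~\ref{thm:univ} restores the feature of \cite{Willems05} that the hypothesis concerns only the input. An input drawn from any probability density, of arbitrarily small amplitude, is universal with probability one. Since $\Delta_L\le(d+1)p+dr$, the ratio of the length \eqref{len} to the dimension bound tends to one as $L\to\infty$. If $(\G,\Xi_0)$ depends analytically on fewer parameters, the same proof applies with $p$ equal to their number.

For polynomial basis functions, no randomness is needed.

\begin{corollary}
Let the basis functions be polynomials with rational coefficients, and let $\mathfrak p_j$ be the $j$-th prime. Then the input
\[
u_{i,k}=\cos\sqrt{\mathfrak p_{km+i}}
\]
yields informative data for every $L$, every initial state, and every admissible real $\G$ that satisfies \eqref{len}.
\end{corollary}
\begin{proof}
By the Lindemann--Weierstrass theorem \cite{Baker75}, the exponentials of algebraic numbers that are linearly independent over $\mathbb Q$ are algebraically independent. This applies to the numbers $\sqrt{-\mathfrak p_j}$. Each $\exp\sqrt{-\mathfrak p_j}$ is algebraic over $\mathbb Q(\cos\sqrt{\mathfrak p_j})$, so the cosines are algebraically independent as well. Now use the second part of Lemma~\ref{lem:crit} in the proof of Theorem~\ref{thm:univ}.
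\end{proof}

\subsection{The shortest experiment}
If the null set may depend on the system and the initial state, the term $\Delta_L$ can be removed. For an initial state $\Xi_0$, put $a_i=y_{i,d_i-1}$. Let $b\ge0$ be the least integer such that $y_{i,k}=a_i$ for all $i$ and all $k\in\Z_{[b,d_i-1]}$. Then $b\le d-1$, and $b=0$ if the system starts at rest.

\begin{theorem}\label{thm:short}
Suppose Assumption~\ref{as:an} holds, and fix an admissible $\G$. For every $\Xi_0$, almost every input of length
\[
N\ge\rho_L+\max\{L,b\}-1
\]
yields informative data. Moreover, for almost every $\Xi_0$, the same holds with $N\ge\rho_L+L-1$.
\end{theorem}
\begin{proof}
The minors of $\cH_L$ are analytic in $(\Xi_0,\bu)$. The second statement thus follows from Lemma~\ref{lem:cas}(i) with $W=\cF_L$ and Fubini's theorem. For the first, it suffices to find one informative input of the smallest stated length.

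Using (P1), set $\bv_k=a$ for $0\le k\le b+L-2$. This fixes the windows $w_0,\dots,w_{b-1}$, and $w_b$ equals $a$ before position $L-1$, up to padding. Let $b'=\min\{b,L\}$ and $B=\{w_{b-b'},\dots,w_{b-1}\}$. We show below that
\begin{align}
\dim\cF_L|_B&=b',\label{B1}\\
\dim\cF_L|_{B\cup X_j}&\ge\min\{b'+L-j,\rho_L\}\label{B2}
\end{align}
for all $j\in\Z_{[1-d,L-1]}$. Granting this, the space $W$ of functions in $\cF_L$ that vanish on $B$ has dimension $\tau=\rho_L-b'$ and satisfies \eqref{hall}. By Lemma~\ref{lem:cas}(ii), the remaining inputs can be chosen such that $c_{b-b'},\dots,c_{b+\tau-1}$ have rank $\rho_L$. This uses $b+\tau+L-1=\rho_L+\max\{L,b\}-1$ samples.

If $b\ge1$, choose an output $i$ with $y_{i,b-1}\ne a_i$, so that $b<d_i$. If $b=0$, choose one with $d_i=d$. Project each window onto the $L+d_i$ samples of this output. For $l\in\Z_{[1,b']}$, the window $w_{b-l}$ projects to $a_i\mathbf 1+\delta_l$, where $\mathbf 1$ is the all-ones vector and the last nonzero entry of $\delta_l$ is its $l$-th. The $\delta_l$ are linearly independent and have last entry zero. Hence the vectors $a_i\mathbf 1+\delta_l$ are linearly independent, and (P3) gives \eqref{B1}.

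The affine hull of the projection of $B\cup X_j$ contains $a_i\mathbf 1$, and its directions include the first $b'$ and the last $\min\{L-j,L+d_i\}$ unit vectors. If $b'+L-j\le L+d_i$, then \eqref{B2} follows from (P3).

Otherwise, the affine hull is $\R^{L+d_i}$, so no nonzero affine function of output $i$ vanishes on $B\cup X_j$. The linear functions of output $i$ then contribute $L+d_i$ dimensions. It suffices to find $b'-j-d_i$ further functions in $\cF_L$ that are linearly independent on $X_j$ modulo affine functions of output $i$. Recall that $b'\le L$. There are three cases.
\begin{itemize}
\item If $d_i<d$, take the $L-j$ functions $v_{i',l}$, $l\in\Z_{[j,L-1]}$, of an output $i'$ with $d_{i'}=d$.
\item If $d_i=d$ and some $f\in\cF_1$ is not an affine function of output $i$, take the $L-j-d$ shifts $\sigma^lf$, $l\in\Z_{[j+d,L-1]}$. They depend only on positions from $j$ on. Delete from the Taylor series of $f$ at $a$ the constant term and the terms linear in output $i$. What remains is nonzero, and its shifts are linearly independent, since their least monomials in the order of Appendix~\ref{app:cas} are distinct.
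\item If $d_i=d$ and there is no such $f$, then $\cF_L$ consists of affine functions of output $i$ by (P2). In this case $\dim\cF_L|_{B\cup X_j}=\rho_L$.
\end{itemize}
This proves \eqref{B2}.
\end{proof}

By Theorem~\ref{thm:short}, the dimension bound is attained from every initial state if $L\ge d-1$, and hence for every $L$ if $d\le2$. This is a nonlinear counterpart of \cite{vanWaarde22}, and it requires no online design. The number $\rho_L$ need not be known: for $L\ge b$, with probability one, the first column that fails to increase the rank signals that the data are informative.

\begin{remark}\label{rem:poly}
If $F$ is polynomial in $w$, the dimension bound is attained for every $L$ and every $\Xi_0$. To see this, choose a basis of $\cF_L$ whose homogeneous parts of highest degree are linearly independent. Their span contains the functions in \textup{(P3)}, so it satisfies \eqref{hall} with $a=0$. For fixed $\Xi_0$, the highest-degree part of the determinant $D$ is the determinant of these parts at $\Xi_0=0$, which is nonzero by Lemma~\ref{lem:cas}\textup{(ii)}.
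\end{remark}

\subsection{Lower bounds}
Let $L=1$ and $d_1=\dots=d_m=d$, so that $n=md$. By Theorem~\ref{thm:univ}, almost every input is universal if
\begin{equation}\label{up1}
N\ge(n+m+1)r+(d+2)n+d,
\end{equation}
whereas $n+r$ samples suffice for a fixed system started at rest. The next theorem shows that this gap is unavoidable.

\begin{theorem}\label{thm:low}
Let $L=1$, $d_1=\dots=d_m=d$, and $r>m$.

\textup{(i)} There are $r$ polynomial basis functions for which no input of length $N<(n+1)(r-m)$ is universal.

\textup{(ii)} There are $r$ analytic basis functions such that, for every $N<(n+m+1)(r-m)$, a nonempty open set of inputs is not universal.
\end{theorem}
\begin{proof}
Let $s=r-m$, and let $\eta_k=(y_{i,k+d-1})_{i=1}^m$ be the newest outputs in $\Xi_k$. For a scalar function $\pi(\bu,\Xi)$, take $\Psi=(\bu+\eta,\pi,\pi^2,\dots,\pi^s)$ and $\G=[I_m\ \Gamma]$. With $\pi_k=\pi(\bu_k,\Xi_k)$, the system reads
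\[
\eta_{k+1}=\eta_k+\bu_k+q(\pi_k),
\]
where $q$ is an arbitrary $\R^m$-valued polynomial of degree at most $s$ with $q(0)=0$. Suppose that $\pi_0,\dots,\pi_{N-1}$ take at most $s-1$ distinct nonzero values. Then a nonzero polynomial in $\pi$ of degree at most $s$ without constant term vanishes on the data. It is a nonzero element of $\cF_1$, so the data are not informative. We arrange this in both cases.

(i) Let $\pi$ be the product of the $n$ coordinates of $\Xi$. Then every $q$ is admissible. Given any input, extended by zeros, we assign values of $q$ as the trajectory evolves. Call step $k$ \emph{new} if $\pi_k$ is nonzero and has not occurred before. At a new step, choose $q(\pi_k)$ such that, for every $i$, the $i$-th entry of
\[
\eta_{k+1}+\bu_{k+1}+\dots+\bu_{k+(i-1)d}
\]
vanishes. A zero entry of $\eta_l$ forces $\pi_l=\dots=\pi_{l+d-1}=0$. By induction on $i$, the $i$-th entry of $\eta_{k+1+(i-1)d}$ is zero, and thus $\pi_{k+1}=\dots=\pi_{k+n}=0$. Choose $\eta_0$ by the same rule with $k=-1$. The $j$-th new step then has index at least $j(n+1)-1$. For $N<s(n+1)$, there are at most $s-1$ new steps, and interpolation provides $q$.

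(ii) Let $\xi_1,\dots,\xi_n$ be the coordinates of $\Xi$, and take
\[
\pi=\prod_{j=1}^n\sin\xi_j\ \prod_{i=1}^m\sin(u_i+\eta_i).
\]
Since $\pi$ and its gradient are bounded, $q(\pi)$ is a uniform contraction in $\bu$ for all small $\Gamma$, and then $\G$ is admissible. Put $P=n+m+1=m(d+1)+1$. It suffices to treat $N=sP-1$, because shorter inputs are obtained by projection.

Call the steps $k=jP-1$, $j\in\Z_{[1,s-1]}$, \emph{live}. To each input we associate a planned trajectory. At the other steps $l$, put $\eta_{l+1}=\eta_l+\bu_l$. For live $k$ and for $k=-1$, let $\eta_{k+1}$ be the unique vector for which
\begin{equation}\label{zeros}
\eta_{i,\,k+2+(i-1)(d+1)}=0,\qquad i\in\Z_{[1,m]}.
\end{equation}
The remaining entries of $\Xi_0$ are zero. The plan depends linearly on the input. Each zero in \eqref{zeros} makes $\pi$ vanish at $d+1$ consecutive steps, once through the factor $\sin(u_i+\eta_i)$ and $d$ times through the state. These blocks cover all steps that are not live. Hence the plan is a trajectory if
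\begin{equation}\label{interp}
q(\pi_k)=\eta_{k+1}-\eta_k-\bu_k\quad\text{at all live steps } k.
\end{equation}

For live $k$, the blocks $\eta_{[k-d+1,k+1]}$ are disjoint and contain none of the entries in \eqref{zeros}. We can therefore choose a sequence $\eta$ that satisfies \eqref{zeros} and for which the products of the sines of the entries of these blocks are distinct and nonzero. For the input $\bu^0_l=\eta_{l+1}-\eta_l$, this sequence is the plan, these products are the live values $\pi_k$, and the right-hand side of \eqref{interp} is zero. For every input near $\bu^0$, the live values remain distinct and nonzero, and \eqref{interp} has a solution with small $\Gamma$. The resulting system is admissible, and $\pi$ takes only $s-1$ nonzero values on its data.
\end{proof}

By part (ii), the coefficient $n+m+1$ of $r$ in \eqref{up1} is optimal for a statement about almost every input. By part (i), no specially designed input can reduce it below $n+1$.

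\begin{remark}
Assumption~\ref{as:an} cannot be weakened to smoothness. Let $m=n=1$ and $\Psi=(u,\chi(\xi))$, where $\chi\not\equiv0$ is smooth and vanishes on $[-1,1]$. For any finite input, take $\Xi_0=0$ and $\G=[g\ \ 0]$ with $g\neq0$ small. Then $\chi$ vanishes on the data, so no input is universal.
\end{remark}

\section{Data-based Simulation}\label{sec:sim}
We now allow approximation errors and noise. Fix a nominal system $\Phi_0=\G\Psi$ with $\G$ admissible, an experiment $(\Xi_0,\bu)$ that is informative for it, and a pair $(\bar\Xi_0,\bar\bu_{[0,L-1]})$ to be simulated. Let $\Omega$ be a compact set whose interior contains the input-state pairs of both nominal trajectories. The experiment is performed on a plant \eqref{sys} with $\|\Phi-\Phi_0\|_\infty\le\nu$ on $\Omega$. Its outputs are measured with errors of at most $\nu$, which gives the sequence $\tilde\Xi$. The estimate proposed in \cite[Thm.~3]{Alsalti23} is $H_{L+1}(\tilde\Xi)\alpha^*$, where $\lambda>0$ and $\alpha^*$ solves
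\begin{equation}\label{opt}
\begin{aligned}
\min_\alpha\ &\ \|R(\alpha)\|_2^2+\lambda\nu\|\alpha\|_2^2\\
\text{s.t. }\ &\ H_1(\tilde\Xi_{[0,N-L]})\alpha=\bar\Xi_0,
\end{aligned}
\end{equation}
with $R(\alpha)=H_L(\hat\Psi(\bu,\tilde\Xi))\alpha-\hat\Psi(\bar\bu,H_{L+1}(\tilde\Xi)\alpha)$.

\begin{theorem}\label{thm:sim}
There are $C,\nu_0>0$, independent of the plant and the noise, such that the following holds for $0<\nu\le\nu_0$. Problem \eqref{opt} has a solution, and every solution satisfies
\[
\|H_{L+1}(\tilde\Xi)\alpha^*-\bar\Xi\|_2\le C\nu,
\]
where $\bar\Xi$ is the true response of the plant.
\end{theorem}
\begin{proof}
Let $\cH_L$ be the nominal data matrix, and let $z\in\cS_L$ be the right-hand side of \eqref{rep} for the nominal response. By informativity, $\alpha^0=\cH_L^\dagger z$ satisfies $\cH_L\alpha^0=z$, and the nominal matrix $H_1(\Xi_{[0,N-L]})$ has full row rank. Local Lipschitz continuity of $\Psi$ and induction on time show that, for small $\nu$, both plant trajectories stay in $\Omega$ and within $O(\nu)$ of the nominal ones. The measured data matrix is therefore $\cH_L+O(\nu)$. It follows that \eqref{opt} has a feasible point $\alpha^0+O(\nu)$ with residual $O(\nu)$. The cost is continuous and coercive, so a minimizer $\alpha^*$ exists. With $\varrho=\|R(\alpha^*)\|_2$, optimality gives
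\begin{equation}\label{cmp}
\varrho^2\le O(\nu^2)+\lambda\nu\big(\|\alpha^0\|_2^2-\|\alpha^*\|_2^2\big).
\end{equation}
In particular, $\alpha^*$ and $\varrho$ are bounded.

Write $\cH_L\alpha^*=(\psi_0,\dots,\psi_{L-1},\zeta_0,\dots,\zeta_L)\in\cS_L$. Then $\zeta_0=\bar\Xi_0+O(\nu)$ and $\psi_k=\Psi(\bar\bu_k,\zeta_k)+O(\varrho+\nu)$. By \eqref{lin} and induction on $k$,
\begin{equation}\label{close}
\cH_L\alpha^*=z+O(\varrho+\nu).
\end{equation}
Since $\cH_L^\dagger\cH_L$ is an orthogonal projection, this implies $\|\alpha^0\|_2\le\|\alpha^*\|_2+O(\varrho+\nu)$. Inserting this into \eqref{cmp} gives $\varrho^2\le O(\nu^2)+O(\nu\varrho)$, and thus $\varrho=O(\nu)$. The claim now follows from \eqref{close}.
\end{proof}

For the same estimate, \cite[Lemma~2]{Alsalti23} states convergence without a rate and assumes PE. Theorem~\ref{thm:sim} needs only informativity, which Theorems~\ref{thm:univ} and~\ref{thm:short} guarantee in advance. The linear rate cannot be improved. For small $c>0$, replacing $\G$ by $(1+c\nu)\G$ changes the data by less than $\nu$, but changes the response by an amount of order $\nu$ if $\Phi_0(\bar\bu_0,\bar\Xi_0)\ne0$.

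\section{Example}\label{sec:ex}
The Euler discretization of a damped pendulum has the form
\[
y_{k+2}=g_1u_k+g_2y_k+g_3y_{k+1}+g_4\sin y_k .
\]
Here $m=1$, $n=d=2$, $r=4$ and $\Psi=(u,\xi_1,\xi_2,\sin\xi_1)$. The matrix $\G=[g_1\ \cdots\ g_4]$ is admissible exactly when $g_1\ne0$. By Lemma~\ref{lem:rank}(ii), Theorem~\ref{thm:old} applies to no experiment with these basis functions.

The functions $y_0,\dots,y_{L+1}$ and $\sin y_0,\dots,\sin y_{L-1}$ form a basis of $\cF_L$, so $\rho_L=2L+2$. By Theorem~\ref{thm:short}, for every pendulum and every initial state, almost every input of length $3L+1$ is informative, and no shorter input is. Moreover, $p=6$ and $\Delta_L\le26$. By Theorem~\ref{thm:univ}, almost every input of length $3L+27$ works for all pendulums and all initial states at once.

\section{Conclusions}\label{sec:con}
For analytic basis functions, the data-based representation of feedback linearizable systems needs no excitation hypothesis on the measured data. Almost every input of an explicit length is universal, and for a fixed system the dimension bound is attained when $L\ge d-1$.

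Three questions remain open. First, for $L\le d-2$ and nonpolynomial $F$, Theorem~\ref{thm:short} uses up to $d-1-L$ extra samples on a null set of initial states, and we do not know whether they are ever needed. Second, we have shown that the universal length is sharp only asymptotically, as $L\to\infty$ and as $r\to\infty$ at $L=1$. Third, our results concern ranks. They give no bound on the conditioning of $\cH_L$, on which the constant in Theorem~\ref{thm:sim} depends.

\appendix
\subsection{Proof of Lemma~\ref{lem:cas}}\label{app:cas}
Expand all functions in Taylor series in the variables $v_{i,k}-a_i$, with $a$ arbitrary in part (i). Order these variables by $k$ and then by $i$. For monomials, write $\mu\prec\mu'$ if $\mu$ has the smaller exponent in the first variable where their exponents differ. On monomials in finitely many variables this is a well-order, and it is compatible with multiplication and with $\sigma$. Every nonzero series thus has a least monomial, and the least monomial of a product is the product of the least monomials.

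A change of basis multiplies $D$ by a nonzero constant. By Gaussian elimination, we may therefore assume that the least monomials $\mu_t$ of the $f_t$ satisfy $\mu_0\prec\dots\prec\mu_{\tau-1}$. For $t<l$ and $\mu\prec\mu'$, we have
\[
(\sigma^t\mu)(\sigma^l\mu')\prec(\sigma^t\mu')(\sigma^l\mu),
\]
because the first variable where the two sides differ is the first one where $\sigma^t\mu$ and $\sigma^t\mu'$ differ. In the Leibniz expansion of $D$, removing an inversion from a permutation thus strictly lowers the least monomial of its term. Hence
\[
\mu^*=\prod_{t=0}^{\tau-1}\sigma^t\mu_t
\]
occurs only in the term of the identity permutation, and its coefficient in $D$ is nonzero. This proves (i).

For (ii), note that the monomials involving no position before $j$ precede all others. Suppose that $\mu_t$ involves a position before $j=L-1-t$. Then $j>-d$, and all monomials of $f_t,\dots,f_{\tau-1}$ involve such a position. These functions vanish on $X_j$, so $\dim W|_{X_j}\le t$, which contradicts \eqref{hall}. Therefore $\mu^*$ involves no time before $L-1$, and it survives the substitution $\bv_k=a$ for $k<L-1$.

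\subsection{Proof of Lemma~\ref{lem:crit}}\label{app:crit}
Let $\mathscr H$ be the countable set of functions obtained as follows: take a minor of a matrix with columns in $\mathscr C$, take any partial derivative with respect to the inputs, and set all inputs after some time to zero.

Let $j$ be critical for $(\theta,\bu)$. Then some minor $h$ satisfies $h(\theta,\bu_{[0,j-1]},\cdot)\not\equiv0$ and $h(\theta,\bu_{[0,j]},\cdot)\equiv0$. The first of these functions has a nonzero partial derivative at the point $(\bu_j,0,\dots,0)$. Choose one whose order in the entries of $\bu_j$ is minimal. This order is positive, because the second function vanishes identically. Omitting one differentiation with respect to an entry $u_{i,j}$ gives a function $\tilde h\in\mathscr H$ of $(\theta,\bu_{[0,j]})$ with
\begin{equation}\label{simple}
\tilde h(\theta,\bu_{[0,j]})=0,\qquad \frac{\partial\tilde h}{\partial u_{i,j}}(\theta,\bu_{[0,j]})\ne0 .
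\end{equation}

If there are $p+1$ critical times, we obtain $p+1$ such functions. Their Jacobian with respect to the $p+1$ selected input entries is triangular and nonsingular. For a fixed choice of times, entries and functions, the points $(\theta,\bu)$ that satisfy all the conditions \eqref{simple} therefore form a submanifold of $\R^{p+mN}$ of dimension $mN-1$. Its projection to $\R^{mN}$ is a null set. There are countably many choices, which proves the first statement.

In the polynomial case, \eqref{simple} shows that $u_{i,j}$ is algebraic over the field generated by $\theta$ and the other entries of $\bu_{[0,j]}$. By induction on time, all $p+1$ selected entries are algebraic over the field generated by $\theta$ and the remaining $mN-p-1$ entries of $\bu$. This field has transcendence degree at most $mN-1$ over $\mathbb Q$, so the entries of $\bu$ are algebraically dependent.

\end{document}
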